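\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\Div}{{\rm div}\,}
\newcommand{\R}{\mathbb R}

\title{Counting singular points of the Navier-Stokes equations
without a Type I bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choe, Wolf, Yang and Seregin showed that a solution to the Navier-Stokes
equations in $L_\infty(L^{3,\infty})$ has finitely many singular points at each
time. We prove that no critical norm needs to be finite for this. If $v$ is a
suitable weak solution and $|\{|v(\cdot,t)|>\lambda\}|\leq M^3\lambda^{-3}$ for
one sequence of levels $\lambda\to\infty$, however sparse, then there are at
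most $cM^3$ interior singular points at each time. The analogous assumption at
the inner points of the Ladyzhenskaya-Prodi-Serrin line makes the whole
space-time singular set finite. Both results follow from an
$\varepsilon$-regularity criterion that involves only the measure of a
superlevel set. The main tool is a new energy inequality, by which the volume of
one superlevel set controls the scaled kinetic energy at the corresponding scale.
\end{abstract}

\section{Introduction}

The starting point of this note is a theorem of Choe, Wolf and Yang \cite{CWY}
and its local version, due to Seregin \cite{Ser2019}: a solution to the
Navier-Stokes equations that is bounded in time with values in $L^{3,\infty}$
has finitely many singular points at each instant. Similar statements for $L_3$,
see \cite{Neu} and \cite{Ser2001}, were later superseded by the regularity
theorem of \cite{ESS}. This is unlikely to happen for $L^{3,\infty}$, since
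Alp\"oge and Buckmaster have announced a computer-assisted construction of a
discretely self-similar singularity, see the accounts in \cite{LR} and
\cite{NGS}. We do not use their result. It suggests, however, that the right
question is what determines the number of singular points.

The earlier finiteness theorems assume that a scale invariant norm is finite.
Besides the papers above, see \cite{WZ} for weak Lebesgue spaces in time. For
the Cauchy problem, see \cite{BP} and \cite{Bar}; the latter paper bounds the
number of singular points by $O(M^{20})$ if the $L^{3,\infty}$ norm is at most
$M$ along a sequence of times. In \cite{CWY} and \cite{Ser2019}, the norm is used
first to bound the scaled energies at all scales, that is, to show that
singularities are of Type I. Compactness and backward uniqueness then give an
$\varepsilon$-regularity criterion, with $\varepsilon$ depending on the norm.

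We show that the number of singular points is controlled by the volumes of a
sequence of superlevel sets of the velocity. Nothing is assumed about the size
of the velocity on these sets. We work with the solutions of \cite{CKN}, in the
form given in \cite{Lin}.

\begin{definition}\label{sws}
Let $\Omega\subset\R^3$ be a domain and $Q_T=\Omega\times]0,T[$. Functions $v$
and $q$ form a suitable weak solution in $Q_T$ if
$$v\in L_\infty(0,T;L_2(\Omega)),\qquad \nabla v\in L_2(Q_T),\qquad
q\in L_{\frac32}(Q_T),$$
and, in the sense of distributions in $Q_T$,
$$\partial_tv+v\cdot\nabla v-\Delta v=-\nabla q,\qquad \Div v=0,$$
$$\partial_t|v|^2+2|\nabla v|^2\leq\Delta|v|^2-\Div\big((|v|^2+2q)v\big).$$
\end{definition}

We write $z_0=(x_0,t_0)$, $B(x_0,r)=\{|x-x_0|<r\}$,
$Q(z_0,r)=B(x_0,r)\times]t_0-r^2,t_0[$, and omit the centre if it is the origin.
A point $z_0\in\Omega\times]0,T]$ is regular if $v\in L_\infty(Q(z_0,r))$ for
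some $r>0$, and singular otherwise. For $\omega\subset\Omega$, we introduce the
scale invariant quantity
$$\mu_\omega(\lambda,t)=\lambda^3|\{x\in\omega:\ |v(x,t)|>\lambda\}|.$$
The assumption of \cite{CWY} and \cite{Ser2019} is that
$\mu_\Omega(\lambda,t)\leq M^3$ for all $\lambda$ and a.a.\ $t$. In our main
result, the supremum over $\lambda$ is replaced with the lower limit.

\begin{theorem}\label{slice}
Let $v$ and $q$ be a suitable weak solution in $Q_T$ and let $0<t_0\leq T$.
Suppose that
\begin{equation}\label{onelevel}
\liminf_{\lambda\to\infty}\ \esssup_{0<t_0-t<\lambda^{-2}\ln^4\lambda}
\mu_\Omega(\lambda,t)\leq M^3<\infty.
\end{equation}
Then $\Omega\times\{t_0\}$ contains at most $cM^3$ singular points, where $c$ is
an absolute constant.
\end{theorem}

A bound along a sequence of levels gives no integrability beyond that of the
kinetic energy. For example, let $\lambda_1=2$, $\lambda_{k+1}=\lambda_k^2$, and
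let $A_k$ be disjoint sets of measure $\lambda_k^{-3}$. The function
$g=\sum_k k^{-1}\lambda_k^{3/2}{\bf 1}_{A_k}$ satisfies
$\lambda_k^3|\{g>\lambda_k\}|\leq2$ for all $k$. It belongs to $L_2$, but to no
$L_s$ with $s>2$.

At the inner points of the Ladyzhenskaya-Prodi-Serrin line, the conclusion
concerns all instants at once.

\begin{theorem}\label{line}
Let $v$ and $q$ be a suitable weak solution in $Q_T$. Let $3<s<\infty$,
$3/s+2/l=1$, and
\begin{equation}\label{onelevelline}
\liminf_{\lambda\to\infty}\ \lambda\,
\Big\|\,|\{x\in\Omega:\ |v(x,\cdot)|>\lambda\}|^{\frac1s}\Big\|_{L^{l,\infty}(0,T)}
\leq M<\infty.
\end{equation}
Then the set of all singular points in $\Omega\times]0,T]$ is finite. More
precisely, if each of $P$ different instants carries at least $N$ singular
points, then
$$N^{\frac1s}P^{\frac1l}\leq c(s)M.$$
\end{theorem}

Condition (\ref{onelevelline}) holds, in particular, if the norm of $v$ in
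$L^{l,\infty}(0,T;L^{s,\infty}(\Omega))$ is at most $M$. For small $M$, both
theorems give regularity. So the smallness conditions in weak Lebesgue spaces,
see \cite{KK}, are needed only along a sequence of levels. We also obtain the
following test, which contains a local form of the logarithmic criterion of
\cite{CV}.

\begin{cor}\label{orlicz}
Let $v$ and $q$ be a suitable weak solution in $Q_T$. If $\Theta\geq0$ is
non-decreasing, $\int_1^\infty\Theta(\lambda)\lambda^{-6}d\lambda=\infty$, and
$\Theta(|v|)\in L_1(Q_T)$, then there are no singular points.
\end{cor}

If a singular solution with $|v|\leq C/(|x|+\sqrt{T-t})$ exists, the test cannot
be improved. Indeed, for such a solution, $\Theta(|v|)$ is integrable near the
singular point whenever the above integral converges.

All these statements follow from a criterion in which $\varepsilon$ does not
depend on the solution.

\begin{pro}\label{criterion}
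For each $0<\alpha\leq1$, there is $\varepsilon(\alpha)>0$ with the following
property. Let $v$ and $q$ be a suitable weak solution in $Q_T$,
$\omega=B(x_0,\varrho)\Subset\Omega$, and $0<t_0\leq T$. If
\begin{equation}\label{small}
\liminf_{\lambda\to\infty}\int_0^{\ln^4\lambda}
\frac{\mu_\omega^\alpha(\lambda,t_0-\sigma\lambda^{-2})}{(1+\sigma)^{1+\alpha}}
\,d\sigma<\varepsilon(\alpha),
\end{equation}
then $z_0=(x_0,t_0)$ is a regular point.
\end{pro}

Let us explain the difficulty. When the maximum of a smooth solution reaches the
value $2\lambda$ for the first time, the set $\{|v|>\lambda\}$ contains a ball
of radius of order $1/\lambda$. But this instant differs from one singular point
to another, while for Theorem \ref{slice} the contributions of all points have
to be added in a common time window. So one must exclude that a very fast flow
stays hidden in a very small volume until the singular time.

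The natural tool is the truncated energy $\int(|v|-\lambda)_+^2dx$, used by
Vasseur \cite{Vas}. However, the pressure exchanges energy between the fast and
the slow parts of the flow, and we need a bound for this exchange that is
sublinear in the energy. To get it, we truncate local averages of $|v|^2$ rather
than $|v|$ itself, and we average with a kernel that has a power tail. The more
energy a region contains, the farther from it the truncation then takes place.

To state the result, let $I$ be a bounded interval, and let
$\mathcal R(H)=(-\Delta)^{-1}\Div\Div H$ for a tensor field $H$ in $\R^3$. We
consider a divergence free field $u$ and a force $f\in L_1(I;L_\infty(\R^3))$
such that
\begin{equation}\label{class}
K:=\esssup_{t\in I}\|u(\cdot,t)\|_{2}^2<\infty,\qquad
\nabla u\in L_2(\R^3\times I),
\end{equation}
and such that, with $p=\mathcal R(u\otimes u)$,
\begin{equation}\label{lei}
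\partial_t|u|^2+2|\nabla u|^2\leq\Delta|u|^2-\Div\big((|u|^2+2p)u\big)+2f\cdot u
\end{equation}
in the sense of distributions in $\R^3\times I$. We let
$V(t)=|\{x\in\R^3:\ |u(x,t)|>1\}|$.

\begin{pro}\label{energy}
Let $n\geq24$ be an integer. Under assumptions (\ref{class}) and (\ref{lei}),
there is a function $F:I\to[0,K]$ such that
\begin{equation}\label{uloc}
\sup_{x\in\R^3}\int_{B(x,1)}|u(y,t)|^2dy\leq c(1+F(t))
\end{equation}
for a.a.\ $t\in I$ and, in the sense of distributions,
\begin{equation}\label{ode}
F'+\frac{\kappa F}{(1+V)^{\frac23}}\leq
cV^{\frac1n}F^{1-\frac1n}+cK\|f(\cdot,t)\|_\infty.
\end{equation}
The positive constants $c$ and $\kappa$ depend on $n$ only. If, in addition,
$\|f\|_{L_1(I;L_\infty)}\leq1$ and $F\leq L$ on an interval $I'\subset I$ of
length one, then
\begin{equation}\label{diss}
\sup_{x\in\R^3}\int_{I'}\int_{B(x,1)}|\nabla u|^2dy\,dt\leq c(L).
\end{equation}
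\end{pro}

For instance, let $I=]0,T[$, $f=0$, and $V\leq M^3$. Then (\ref{ode}) with
$n=24$ and Young's inequality give
$$\sup_{x\in\R^3}\int_{B(x,1)}|u(y,t)|^2dy\leq c(1+M)^{51}
+cK\exp\Big(-\frac{\kappa t}{2(1+M)^2}\Big).$$
After scaling, this means that a volume bound at the single level $\lambda$
yields a bound for the scaled kinetic energy at the single scale $1/\lambda$.
No smallness is required.

Unlike \cite{Ser2019}, we treat interior points only. The proof of Proposition
\ref{energy} uses the formula $p=\mathcal R(u\otimes u)$, and we do not know
whether Theorem \ref{slice} holds up to a no-slip boundary.

\section{Proof of Theorem \ref{slice}}

Let $(x_i,t_0)$, $i=1,\dots,N$, be different singular points. Choose disjoint
balls $\omega_i\Subset\Omega$ centred at $x_i$. Then
$\sum_i\mu_{\omega_i}\leq\mu_\Omega$. By Proposition \ref{criterion} with
$\alpha=1$ and by (\ref{onelevel}),
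\begin{align*}
N\varepsilon(1)&\leq\sum_{i=1}^N\liminf_{\lambda\to\infty}\int_0^{\ln^4\lambda}
\frac{\mu_{\omega_i}(\lambda,t_0-\sigma\lambda^{-2})}{(1+\sigma)^2}\,d\sigma\\
&\leq\liminf_{\lambda\to\infty}\int_0^{\ln^4\lambda}
\frac{\mu_\Omega(\lambda,t_0-\sigma\lambda^{-2})}{(1+\sigma)^2}\,d\sigma\leq M^3.
\end{align*}
This is the required bound, with $c=1/\varepsilon(1)$. \qed

\section{Proof of Theorem \ref{line} and Corollary \ref{orlicz}}

Let $\alpha=\min\{1,l/(2s)\}$, $\varepsilon=\varepsilon(\alpha)$, and
$w(\sigma)=(1+\sigma)^{-1-\alpha}$. Put
$W(\sigma)=\mu_\Omega(\lambda,\sigma\lambda^{-2})$ for $0<\sigma<\lambda^2T$,
and fix $M_1>M$. Since $3/s+2/l=1$, condition (\ref{onelevelline}) implies that,
for arbitrarily large values of $\lambda$, the non-increasing rearrangement of
$W$ satisfies
\begin{equation}\label{rearr}
W^*(\sigma)\leq M_1^s\sigma^{-\frac sl},\qquad\sigma>0.
\end{equation}

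Suppose that each of the instants $t_1,\dots,t_P$ carries $N$ singular points.
For a given $t_j$, surround these points by disjoint balls
$\omega_1,\dots,\omega_N$. By H\"older's inequality,
$\sum_i\mu_{\omega_i}^\alpha\leq N^{1-\alpha}\mu_\Omega^\alpha$. Hence
Proposition \ref{criterion} gives
$$\frac\varepsilon2N^\alpha\leq\int_0^{\ln^4\lambda}
w(\sigma)W^\alpha(\lambda^2t_j-\sigma)\,d\sigma,\qquad j=1,\dots,P,$$
for all sufficiently large $\lambda$. For such $\lambda$, the intervals
$]\lambda^2t_j-\ln^4\lambda,\lambda^2t_j[$ are disjoint. So the sum of the $P$
weights on the right has a rearrangement not exceeding $w(\sigma/P)$. We sum
over $j$ and apply the Hardy-Littlewood inequality and (\ref{rearr}):
$$\frac\varepsilon2PN^\alpha\leq M_1^{\alpha s}\int_0^\infty
w(\sigma/P)\,\sigma^{-\frac{\alpha s}l}d\sigma
=c(s)M_1^{\alpha s}P^{1-\frac{\alpha s}l}.$$
Letting $M_1\to M$, we find $N^{1/s}P^{1/l}\leq c(s)M$. The cases $N=1$ and $P=1$
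show that the singular set is finite. This proves Theorem \ref{line}.

Next, suppose that $v$ has a singular point. Proposition \ref{criterion} with
$\alpha=1$ shows that
$$\lambda^5|\{z\in Q_T:\ |v(z)|>\lambda\}|\geq\varepsilon(1)/2$$
for all large $\lambda$. So the rearrangement of $|v|$ in $Q_T$ is at least
$c\sigma^{-1/5}$ for all small $\sigma$. Under the assumption of Corollary
\ref{orlicz}, the function $\Theta(c\sigma^{-1/5})$ is not integrable near zero.
Hence $\Theta(|v|)\notin L_1(Q_T)$, and the corollary follows. \qed

\section{Proof of Proposition \ref{criterion}}

We use three known facts about suitable weak solutions. For the first two, see
\cite{CKN}, \cite{Lin}, and \cite{LS}.

(A) There is an absolute constant $\varepsilon_0>0$ such that $z_0$ is regular
whenever, for some $Q(z_0,r)\subset Q_T$,
$$\frac1{r^2}\int_{Q(z_0,r)}\big(|v|^3+|q-[q]_{B(x_0,r)}|^{\frac32}\big)dz
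\leq\varepsilon_0.$$
Here $[q]_{B(x_0,r)}(t)$ is the mean value of $q(\cdot,t)$ over the ball.

(B) The velocity is bounded in a neighbourhood, relative to $\Omega\times]0,T]$,
of each regular point. The singular set has zero one-dimensional parabolic
Hausdorff measure.

(C) If $v$ is bounded in a cylinder, then all its spatial derivatives are
bounded in smaller cylinders with the same top, see \cite{Serrin}. By the
equations, all spatial derivatives of $q$ and of $\partial_tv$ belong to
$L_{3/2}(L_\infty)$ there.

\smallskip
\noindent{\it Localisation.} We use the truncation of \cite{NP}, see also
\cite{AB}. By (B), the singular points in $\overline\omega\times[t_0/4,t_0]$
form a compact set, whose image under the map $(x,t)\mapsto|x-x_0|$ has zero
length. So there are $0<\varrho_1<\varrho_2<\varrho$ such that $v$ is bounded in
$\{\varrho_1\leq|x-x_0|\leq\varrho_2\}\times[t_0/4,t_0]$. Let $\Sigma$ be a
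concentric open shell, compactly contained in
$\{\varrho_1<|x-x_0|<\varrho_2\}$. Take $\xi\in C_0^\infty(\omega)$ with $\xi=1$
in $B(x_0,\varrho_1)$ and ${\rm supp}\,\nabla\xi\subset\Sigma$.

Let $\mathcal B$ be Bogovskii's right inverse of the divergence in $\Sigma$, see
\cite[Section III.3]{Galdi}. The function $v\cdot\nabla\xi=\Div(\xi v)$ has zero
mean, so we may set, for $t_0/2<t<t_0$,
$$\widetilde v=\xi v-\mathcal B(v\cdot\nabla\xi),\qquad
g=\partial_t\widetilde v+\widetilde v\cdot\nabla\widetilde v
-\Delta\widetilde v+\nabla(\xi q).$$
The field $\widetilde v$ is divergence free in $\R^3$ and has finite energy and
dissipation. It equals $v$ near $\overline B(x_0,\varrho_1)$ and is bounded
outside this ball. The field $g$ is supported in $\overline\Sigma$, and, by (C),
$g$ and $\nabla g$ belong to $L_{3/2}(L_\infty)$.

Taking the divergence, we find
$$\xi q=\widetilde p+\pi,\qquad
\widetilde p=\mathcal R(\widetilde v\otimes\widetilde v),\qquad
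\pi=\Delta^{-1}\Div g.$$
Both $\nabla\pi$ and $\widetilde f=g-\nabla\pi$ belong to
$L_{3/2}(t_0/2,t_0;L_\infty(\R^3))$. The functions $\widetilde v$,
$\widetilde p$, $\widetilde f$ satisfy (\ref{lei}). Indeed, near
$\overline B(x_0,\varrho_1)$ this is the local energy inequality for $v$.
Outside this ball, (C) allows us to multiply the equation by $\widetilde v$, and
equality holds.

\smallskip
\noindent{\it Scaling.} Let $\lambda\to\infty$ along a sequence for which the
integral in (\ref{small}) is less than $\varepsilon$. The number
$\varepsilon\leq1/4$ will be chosen at the end. We put
$$u(y,t)=\lambda^{-1}\widetilde v(x_0+\lambda^{-1}y,\,t_0+\lambda^{-2}t),\qquad
t\in I=]-\tau_0,0[,\quad\tau_0=\ln^4\lambda.$$
In the same way, $p$, $\pi_\lambda$, and $f$ are obtained from
$\lambda^{-2}\widetilde p$, $\lambda^{-2}\pi$, and $\lambda^{-3}\widetilde f$.
In this section, $c$ depends on $\alpha$ only, while $C$ may depend on the
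solution but not on $\lambda$. We have
\begin{equation}\label{forces}
K\leq C\lambda,\qquad
\|f\|_{L_{3/2}(I;L_\infty)}+\|\nabla\pi_\lambda\|_{L_{3/2}(I;L_\infty)}
\leq C\lambda^{-\frac53}.
\end{equation}
In particular,
$(1+K)\|f\|_{L_1(I;L_\infty)}\leq C\lambda^{-2/3}\tau_0^{1/3}\to0$.

For large $\lambda$, we have $V(t)\leq\mu_\omega(\lambda,t_0+\lambda^{-2}t)$.
Therefore $\int_{-\tau}^0V^\alpha dt\leq4\varepsilon\tau^{1+\alpha}$ for
$1\leq\tau\leq\tau_0$. Let $n$ be the least integer with $n\geq24$ and
$1/n\leq\alpha$. By H\"older's inequality,
\begin{equation}\label{Vsmall}
\int_{-\tau}^0V^{\frac1n}dt\leq\varepsilon_1\tau^{1+\frac1n},\qquad
1\leq\tau\leq\tau_0,\qquad
\varepsilon_1:=(4\varepsilon)^{\frac1{n\alpha}}\leq1.
\end{equation}

\smallskip
\noindent{\it A bound for the local energy.} Let $F$ be the function of
Proposition \ref{energy}. Put $Y=(1+F)^{1/n}$ and
$\beta=\frac\kappa n(1+V)^{-2/3}$. It follows from (\ref{ode}) that
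\begin{equation}\label{linear}
Y'+\beta Y\leq c(1+V)^{\frac1n}+cK\|f(\cdot,t)\|_\infty.
\end{equation}
For $2\leq\tau\leq\tau_0$, the mean value of $(1+V)^{1/n}$ over $]-\tau,-1[$ is
at most $4\tau^{1/n}$, by (\ref{Vsmall}). Jensen's inequality for the convex
function $x\mapsto x^{-2n/3}$ gives
$$\int_{-\tau}^{-1}\beta\,dt\geq\kappa_1\tau^{\frac13},\qquad
\kappa_1=\kappa_1(n)>0.$$
We integrate (\ref{linear}), split $I$ into dyadic intervals, and use
(\ref{Vsmall}) once more. For a.a.\ $t\in]-1,0[$, this yields
$$Y(t)\leq(1+K)^{\frac1n}e^{-\kappa_1\tau_0^{1/3}}+c
+c\sum_{k\geq1}2^{k(1+\frac1n)}e^{-\kappa_12^{k/3}}
+cK\|f\|_{L_1(I;L_\infty)}.$$
Since $\tau_0^{1/3}=\ln^{4/3}\lambda$, the first term tends to zero as
$\lambda\to\infty$, and so does the last one. Hence $F\leq c$ in $]-1,0[$ for
large $\lambda$. By (\ref{uloc}), (\ref{diss}), and the multiplicative
inequality,
\begin{equation}\label{bounds}
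\esssup_{-1<t<0}\ \sup_{x\in\R^3}\int_{B(x,1)}|u|^2dy
+\int_{-1}^0\int_{B(2)}|u|^{\frac{10}3}dy\,dt\leq c.
\end{equation}

\smallskip
\noindent{\it Smallness.} Let $E=\{(y,t):\ |u(y,t)|>1\}$ and
$E_0=E\cap(B(2)\times]-1,0[)$. By (\ref{Vsmall}),
$$|E_0|\leq\int_{-1}^0\min\{V,|B(2)|\}\,dt\leq
c\int_{-1}^0V^{\frac1n}dt\leq c\varepsilon_1.$$
Together with (\ref{bounds}), this implies
$\int_{E_0}|u|^3\leq c\varepsilon_1^{1/10}$.

For $-1<t<0$, we write $p=p^1+p^2+p^3$, restricting $u\otimes u$ to the
complement of $E$, to $E_0$, and to $E\setminus E_0$, respectively. By the
boundedness of singular integrals, $\|p^1(\cdot,t)\|_{BMO}\leq c$ and
$\int_{Q(1)}|p^2|^{3/2}\leq c\varepsilon_1^{1/10}$. By (\ref{bounds}),
$$|\nabla p^3|\leq c\int_{|y|\geq2}|u|^2|y|^{-4}dy\leq c\qquad
\mbox{in }Q(1).$$
Taking (\ref{forces}) into account, we obtain, for $0<r\leq1$,
$$\frac1{r^2}\int_{Q(r)}\big(|u|^3
+|p+\pi_\lambda-[p+\pi_\lambda]_{B(r)}|^{\frac32}\big)dz\leq
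cr^3+\frac{c\varepsilon_1^{1/10}+C\lambda^{-5/2}}{r^2}.$$
We choose first $r$ and then $\varepsilon$, both depending on $\alpha$ only, and
finally a large $\lambda$, so that the right hand side is at most
$\varepsilon_0$. For large $\lambda$, the pair $u$, $p+\pi_\lambda$ coincides in
$Q(1)$ with the scaled pair $v$, $q$. By (A), the point $z_0$ is regular. \qed

\section{Proof of Proposition \ref{energy}}

As in the theory of uniformly local energy solutions \cite{Lem}, we work on a
lattice of unit balls. In this section, $i,j,k\in\mathbb Z^3$, the sign $*$
means convolution on $\mathbb Z^3$, and $c$ depends on $n$ only.

\smallskip
\noindent{\it The functional.} Take $0\leq\phi\in C_0^\infty(B(1))$ such that
the functions $\phi_j=\phi(\cdot-j)$ sum to one. Then $\int\phi\,dx=1$. Let
$\eta_j=c_0(1+|j|)^{-12}$, where $c_0$ is fixed by $\sum_j\eta_j=1$. We have
$\eta*\eta\leq c\eta$ and, for every non-negative sequence $b$,
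\begin{equation}\label{harnack}
(\eta*b)_j\leq(1+|j-k|)^{12}(\eta*b)_k.
\end{equation}
Define the following functions of time:
$$a_j=\int|u|^2\phi_jdx,\qquad d_j=\int|\nabla u|^2\phi_jdx,$$
$$e=\eta*a,\qquad\delta=\eta*d,\qquad m_j=1+e_j.$$
With the weight $\Lambda=\sum_k\eta_k\phi_k$, which is comparable to
$(1+|x|)^{-12}$, we can write
\begin{equation}\label{weight}
e_j=\int|u(x+j,t)|^2\Lambda(x)dx,\qquad
\delta_j=\int|\nabla u(x+j,t)|^2\Lambda(x)dx.
\end{equation}
In particular, the integrals of $|u|^2$ and $|\nabla u|^2$ over $B(j,5)$ are at
most $ce_j$ and $c\delta_j$.

Let $\Phi(0)=0$ and $\Phi'(\sigma)=\min\{1,(\sigma-4)_+^{n-1}\}$. For
$\sigma\geq0$,
\begin{equation}\label{Phi}
\sigma-5\leq\Phi(\sigma)\leq\sigma\Phi'(\sigma),\qquad
\Phi'(\sigma)^{\frac n{n-1}}\leq n\Phi(\sigma).
\end{equation}
We set
$$F=\sum_i\Phi(e_i),\qquad\chi_i=\Phi'(e_i),\qquad\psi=\eta*\chi.$$
Then $F\leq\sum_ie_i\leq K$ and $e_i\leq5+F$, which gives (\ref{uloc}). With
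$\theta=23/24$, we also put
$$D=\sum_i\chi_i\delta_i=\sum_j\psi_jd_j,\qquad G=\sum_i\chi_ie_i^\theta\leq K.$$

Two properties of the weight $\psi$ will be needed. First, by Jensen's
inequality and $\eta*\eta\leq c\eta$, we have $\eta*m^\theta\leq cm^\theta$ and
$\eta*\delta\leq c\delta$. Since $e_i>4$ whenever $\chi_i\neq0$, it follows that
\begin{equation}\label{psi1}
\sum_j\psi_jm_j^\theta\leq cG,\qquad\sum_j\psi_j\delta_j\leq cD.
\end{equation}
Second, $\psi$ is close to one wherever the energy is large. Indeed,
$1-\psi=\eta*(1-\chi)$. If $\chi_i<1$, then $e_i<5$, and (\ref{harnack}) gives
$1+|i-j|\geq(e_j/5)^{1/12}$. Summing $\eta_{j-i}$ over such $i$, we obtain
\begin{equation}\label{psi2}
0\leq1-\psi_j\leq cm_j^{-\frac34}.
\end{equation}

\smallskip
\noindent{\it The energy balance.} Let $p_k=\mathcal R(\phi_ku\otimes u)$ and
$$\Pi_{jk}=\int\Big(|u|^2\phi_k\Delta\phi_j
+(|u|^2\phi_k+2p_k)\,u\cdot\nabla\phi_j\Big)dx.$$
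If $|j-k|\leq4$, the Calder\'on-Zygmund and multiplicative inequalities give
\begin{equation}\label{near}
|\Pi_{jk}|\leq c\int_{B(k,5)}(|u|^2+|u|^3)dx\leq
c\big(m_k^{\frac34}\delta_k^{\frac34}+m_k^{\frac32}\big).
\end{equation}
If $|j-k|>4$, then $\Pi_{jk}=-2\int\phi_ju\cdot\nabla p_k\,dx$. Estimating the
kernel of $\nabla\mathcal R$, we find
\begin{equation}\label{far}
|\Pi_{jk}|\leq c|j-k|^{-4}a_ka_j^{\frac12}\leq c|j-k|^{-4}m_km_j^{\frac12}.
\end{equation}
Hence $\sum_{j,k}|\Pi_{jk}|\leq c(\|u\|_2^2+\|u\|_2^3+\|u\|_3^3)\in L_1(I)$.
Moreover, since $\sum_j\phi_j=1$ and $p_ku\in L_1(\R^3)$ for a.a.\ $t$,
\begin{equation}\label{zero}
\sum_j\Pi_{jk}=0\qquad\mbox{for each }k.
\end{equation}

Inequality (\ref{lei}), tested with $\phi_j$, shows that
\begin{equation}\label{cell}
a_j'+2d_j\leq\sum_k\Pi_{jk}+2\|f\|_\infty a_j^{\frac12}.
\end{equation}
We convolve (\ref{cell}) with $\eta$, multiply by $\chi_i\geq0$, and sum over
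$i$. The chain rule is justified by mollification in time, since $\Phi'$ is
continuous and bounded and all terms other than $a_j'$ are integrable. Using
(\ref{zero}) and (\ref{psi1}), we arrive at
\begin{equation}\label{balance}
F'+2D\leq\sum_{j,k}(\psi_j-\psi_k)\Pi_{jk}+cK\|f\|_\infty.
\end{equation}

\smallskip
\noindent{\it The flux is sublinear.} Clearly,
\begin{equation}\label{diff}
|\psi_j-\psi_k|\leq\psi_j(1-\psi_k)+\psi_k(1-\psi_j).
\end{equation}
Let $|j-k|\leq4$. By (\ref{harnack}), applied to $\psi$ and to $1-\psi$, and by
(\ref{psi2}), the right hand side of (\ref{diff}) is at most
$c\psi_km_k^{-3/4}$. So, by (\ref{near}), (\ref{psi1}), and Young's inequality,
such pairs contribute to the sum in (\ref{balance}) at most
$$c\sum_k\psi_k\big(\delta_k^{\frac34}+m_k^{\frac34}\big)\leq\frac12D+cG.$$

By (\ref{far}), (\ref{diff}), and (\ref{psi2}), the remaining pairs contribute
at most
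\begin{equation}\label{farsum}
c\sum_{|j-k|>4}|j-k|^{-4}\Big(\psi_jm_k^{\frac14}m_j^{\frac12}
+\psi_km_km_j^{-\frac14}\Big).
\end{equation}
According to (\ref{psi2}), either $m_k\leq c$ or $\psi_k\geq1/2$. Therefore
$$\psi_jm_k^{\frac14}m_j^{\frac12}\leq\psi_jm_j^{\frac34}+\psi_jm_k^{\frac34}
\leq c\psi_jm_j^{\frac34}+2\psi_km_k^{\frac34}.$$
For the second term, (\ref{harnack}) gives
$m_j^{-1/4}\leq m_j^{-1/24}\leq(1+|j-k|)^{1/2}m_k^{-1/24}$, so that
$$\psi_km_km_j^{-\frac14}\leq(1+|j-k|)^{\frac12}\psi_km_k^\theta.$$
The series $\sum_{j\neq0}|j|^{-7/2}$ converges. Hence, by (\ref{psi1}), the sum
(\ref{farsum}) is at most $cG$. We have shown that
\begin{equation}\label{sublinear}
F'+\frac32D\leq c_1G+cK\|f\|_\infty,\qquad c_1=c_1(n).
\end{equation}

\smallskip
\noindent{\it The volume of the superlevel set.} Let $h=(|u|-1)_+$ and
$0<\gamma\leq1$. Denote by $J$ the set of all $j$ with
$|B(j,1)\cap\{|u|>1\}|>\gamma$. Its cardinality satisfies $\#J\leq cV/\gamma$.
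If $j\notin J$, then $h$ vanishes on at least half of $B(j,1)$. The H\"older and
Poincar\'e-Sobolev inequalities then give
$$\int_{B(j,1)}h^2dx\leq c\gamma^{\frac23}\int_{B(j,1)}|\nabla u|^2dx.$$
Suppose that $\chi_i\neq0$, so that $e_i>4$. Since
$a_j\leq2+2\int_{B(j,1)}h^2dx$, we have
$$e_i\leq4\sum_j\eta_{i-j}\int_{B(j,1)}h^2dx\leq
c\gamma^{\frac23}\delta_i+c\sum_{j\in J}\eta_{i-j}e_j.$$
One of the last two terms is at least $e_i/2$. Let $\nu=\theta$ or $\nu=1$. As
$e_i^\nu\leq e_i$, in both cases
$$e_i^\nu\leq c\gamma^{\frac23}\delta_i+c\sum_{j\in J}\eta_{i-j}^\nu e_j^\nu.$$
We multiply by $\chi_i$ and sum over $i$:
$$\sum_i\chi_ie_i^\nu\leq c\gamma^{\frac23}D
+c\sum_{j\in J}e_j^\nu(\eta^\nu*\chi)_j.$$
The sequence $\eta^\nu$ is summable. So $\eta^\nu*\chi$ is bounded and, by
(\ref{Phi}), its norm in $\ell_{n/(n-1)}$ is at most $cF^{1-1/n}$. Let
$J_1=\{j\in J:\ e_j>20\}$. Applying H\"older's inequality on $J\setminus J_1$,
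we get
\begin{equation}\label{levels}
\sum_i\chi_ie_i^\nu\leq c\gamma^{\frac23}D+c(\#J)^{\frac1n}F^{1-\frac1n}
+c\sum_{j\in J_1}e_j^\nu,
\end{equation}
where $c$ does not depend on $\gamma$.

Take $\nu=\theta$ first. We have $\theta\leq1-1/n$, and $e_j\leq2\Phi(e_j)$ for
$j\in J_1$. So the last sum in (\ref{levels}) is at most
$c(\#J)^{1/n}F^{1-1/n}$ as well. We now fix $\gamma=\gamma(n)$ so small that
(\ref{levels}) gives $c_1G\leq\frac12D+cV^{1/n}F^{1-1/n}$. Then
(\ref{sublinear}) becomes
\begin{equation}\label{first}
F'+D\leq cV^{\frac1n}F^{1-\frac1n}+cK\|f\|_\infty.
\end{equation}

Now take $\nu=1$, and consider the finitely supported sequence
$b_j=(\sqrt{e_j}-\sqrt5)_+$. If $|j-k|=1$, then (\ref{weight}) and Minkowski's
inequality give
$$|\sqrt{e_j}-\sqrt{e_k}|\leq
\Big(\int|u(x+j,t)-u(x+k,t)|^2\Lambda(x)dx\Big)^{\frac12}
\leq c\min\{\delta_j,\delta_k\}^{\frac12}.$$
If $b_j\neq b_k$, then $\chi_j=1$ or $\chi_k=1$. By the Sobolev inequality on
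$\mathbb Z^3$,
$$\|b\|_{\ell_6}^2\leq c\sum_{|j-k|=1}|b_j-b_k|^2\leq cD.$$
For $j\in J_1$, we have $e_j\leq4b_j^2$. Hence
$\sum_{j\in J_1}e_j\leq4(\#J)^{2/3}\|b\|^2_{\ell_6}\leq cV^{2/3}D$. From
(\ref{Phi}) and (\ref{levels}), we conclude that
\begin{equation}\label{second}
F\leq\sum_i\chi_ie_i\leq c(1+V)^{\frac23}D+cV^{\frac1n}F^{1-\frac1n}.
\end{equation}
Inequalities (\ref{first}) and (\ref{second}) imply (\ref{ode}).

\smallskip
\noindent{\it The dissipation.} Under the additional assumptions of the
proposition, $a_j$ and $m_j$ are at most $c(L)$ on $I'$. The quantity
$X=\sup_j\int_{I'}d_jdt$ is finite by (\ref{class}), and
$\int_{I'}\delta_kdt\leq X$ for all $k$. We integrate (\ref{cell}) over $I'$ and
use (\ref{near}) and (\ref{far}). This gives $X\leq c(L)(1+X^{3/4})$, and
(\ref{diss}) follows. \qed

\end{document}
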